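# One-Way State Generators Are Unlikely to Be as Hard as PP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, unless the Counting Hierarchy collapses, no black-box reduction bases the security of a one-way state generator on the hardness of $\mathsf{PP}$ or $\#\mathsf P$. The same holds for pseudorandom states and pseudorandom unitaries. The generator is arbitrary and may output mixed states. The reduction may be quantum, fully adaptive, and supplied with quantum advice. The proof constructs a unitary oracle $U$ that solves the quantum OR problem for exponentially many efficient measurements, and therefore breaks all of these primitives, although $\mathsf{BQP}^U/\mathsf{qpoly}\subseteq\mathsf{AWPP}/\mathsf{poly}$.

## 1 Introduction

Can quantum cryptography rest on nothing more than the hardness of counting? Few assumptions would be safer. Yirka [Yir25], completing an argument of Aaronson [Aar06a], proved that $\mathsf{PP}\not\subseteq\mathsf{BQP}/\mathsf{qpoly}$ unless the Counting Hierarchy ($\mathsf{CH}$) collapses. A primitive that is as hard to break as $\mathsf{PP}$ would inherit this guarantee. One-way functions are not candidates, since an $\mathsf{NP}$ oracle inverts them. Their quantum counterparts, pseudorandom states [JLS18] and one-way state generators [MY24], have appeared more promising.

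Kretschmer [Kre21] gave a quantum oracle relative to which pseudorandom states exist although $\mathsf{BQP}=\mathsf{QMA}$. He also showed that a $\mathsf{PP}$ oracle breaks them, and Cavalar et al. [CGG+23] extended this attack to one-way state generators with pure outputs. Generators with mixed outputs are attacked through the quantum OR problem, using polynomial quantum space [CCS25, BCN24, BMM+24]. An $\mathsf{NP}$ oracle suffices for states with efficiently computable amplitudes [GKT26], but each of the general attacks uses an oracle strong enough to solve $\mathsf{PP}$. In the other direction, Khurana and Tomer [KT25] based a weaker primitive, one-way puzzles, on the hardness of $\#\mathsf P$ against quantum advice, assuming the average-case conjectures behind quantum advantage.

Chen, Morimae, and Yamakawa [CMY26] recently gave an oracle relative to which $\mathsf{PP}$ is hard and one-way puzzles do not exist. This excludes relativizing constructions. However, the natural tools for the task, such as arithmetization and the random self-reducibility of the permanent, do not relativize. A generator built from the permanent, with an ordinary security reduction, remained possible.

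We rule out that possibility unless $\mathsf{CH}$ collapses. We construct one unitary oracle $U$ with two properties (Theorem 3.7):

* A polynomial-time quantum algorithm with access to $U$ breaks every one-way state generator, pure or mixed.
* If $\mathsf{PP}\subseteq\mathsf{BQP}^U/\mathsf{qpoly}$, then $\mathsf{CH}=\mathsf{NP}^{\mathsf{PP}}$.

It follows that a black-box reduction from $\mathsf{PP}$ to breaking any such generator collapses $\mathsf{CH}$ to its second level (Theorem 3.8). Here "black-box" refers only to how the reduction uses the attacker. The generator may be designed in any way.

The plan follows [Yir25]: show that a quantum resource is low for $\mathsf{PP}$, so that it cannot solve $\mathsf{PP}$ without a collapse. The main technical step is Lemma 3.3, which solves the quantum OR problem by a unitary whose entries are approximated to exponential precision by $\mathsf{GapP}$ functions with advice. We substitute noncommuting measurements into a probabilistic polynomial for OR. The result is an operator with exponentially many terms. It behaves well on honest inputs $\rho^{\otimes t}$, but a reduction may query any entangled state, so we must bound its operator norm. For this we prove a de Finetti-type statement (Lemma 3.1): a positive local operator attains half of its norm on a state in which *every* one-register average is exponentially concentrated. The product-state approximations of [BH13, BSVZ25] do not suffice, because their losses scale with the total weight of the terms or exponentially with the locality.

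Our result allows unrestricted adaptivity. By comparison, the classical barriers of [AGGM06, BB15] to basing one-way functions on $\mathsf{NP}$-hardness require a non-adaptive reduction or a function with extra structure. The result also has a consequence outside cryptography: finding a small circuit that best approximates an unknown quantum state is not $\mathsf{PP}$-hard, even in the worst case, unless $\mathsf{CH}$ collapses. It does not cover one-way puzzles, whose verification may be inefficient.

## 2 Preliminaries

This section fixes the models, records closure properties of $\mathsf{GapP}$, and collects the facts about quantum states that we need. Logarithms are natural. An *effect* is an operator $E$ with $0\preceq E\preceq I$. We write $\mathsf S$ for von Neumann entropy and $\mathsf D$ for relative entropy. The Counting Hierarchy is the union of the classes $\mathsf C_1\mathsf P=\mathsf{PP}$ and $\mathsf C_{i+1}\mathsf P=\mathsf{PP}^{\mathsf C_i\mathsf P}$.

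**Circuits, oracles, and advice.** Circuits use the Toffoli gate, $\mathrm{diag}(1,i)$, and the Hadamard gate multiplied by $e^{i\pi/4}$. This set is universal, and its matrix entries lie in $\frac12\mathbb Z[i]$.

A *unitary oracle* is a family $U=\{U_z\}$ in which $U_z$ acts on a number of qubits that depends only on $|z|$ and is polynomial in it. A query applies $\sum_{z\in\{0,1\}^n}|z\rangle\langle z|\otimes U_z$, or its inverse, conjugate, or transpose, possibly controlled. The class $\mathsf{BQP}^U/\mathsf{qpoly}$ consists of the languages decided with bounded error in quantum polynomial time, given such queries and a polynomial-size advice state for each input length. As in [Yir25], all advice is trusted, so nothing is promised on incorrect advice.

**One-way state generators.** We use the general definition, which permits mixed outputs.

**Definition 2.1** ([MY24])**.** A *state generator* consists of three polynomial-time quantum algorithms. The first samples a classical key $k$ on input $1^\lambda$. The second prepares a state $\rho_k$ from $k$. The third, $\mathsf{Ver}$, accepts $(k,\rho_k)$ with probability $1-\mathrm{negl}(\lambda)$. An attacker receives polynomially many copies of $\rho_k$, outputs $k'$, and wins if $\mathsf{Ver}(k',\rho_k)$ accepts. The generator is *one-way* if every efficient attacker wins with negligible probability.

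We say that an attacker, efficient or not, *breaks* the generator if it wins with probability at least $0.9$ for all large $\lambda$.

A *pseudorandom state* generator prepares $m$-qubit pure states from $\lambda$-bit keys, such that polynomially many copies look Haar-random. We assume $2^m\ge4\lambda$, which includes the usual range $m=\omega(\log\lambda)$. A *pseudorandom unitary* applied to $|0^m\rangle$ gives such a generator. Breaking either primitive means distinguishing it from Haar-random with advantage at least $0.9$ for all large $\lambda$.

**Definition 2.2.** A primitive has a *black-box reduction from $\mathsf{PP}$* if $\mathsf{PP}\subseteq\mathsf{BQP}^{\mathcal A}/\mathsf{qpoly}$ for every unitary oracle $\mathcal A$ that implements an attacker breaking it.

This definition is generous to the reduction. Both its code and its advice may depend on $\mathcal A$. It may query $\mathcal A$ in superposition, rewind it, and inspect its workspace. Since $\mathsf P^{\#\mathsf P}=\mathsf P^{\mathsf{PP}}$, reductions from $\#\mathsf P$ are included.

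**Quantum OR.** A string $z\in\{0,1\}^n$ describes, with padding, a circuit acting on a key $k\in\{0,1\}^n$, an $n$-qubit register, and $n$ ancillas. Malformed strings describe a circuit that rejects. Let $E_{z,k}$ be the effect on the register for which $\operatorname{Tr}(E_{z,k}\rho)$ is the acceptance probability, and put
$$\operatorname{val}(z,\rho)=\max_k\operatorname{Tr}(E_{z,k}\rho).$$
The *quantum OR problem* is to distinguish $\operatorname{val}(z,\rho)\ge3/4$ from $\operatorname{val}(z,\rho)\le1/4$, given $z$ and copies of $\rho$. Polynomially many copies are known to suffice [Aar06b, HLM17]. Our concern is the complexity of the measurement.

**AWPP.** Recall that $\mathsf{GapP}$ is the class of differences of two $\#\mathsf P$ functions. We extend it to matrices.

**Definition 2.3.** Let $M_x$ be an operator on $\mathrm{poly}(|x|)$ qubits. The family $\{M_x\}$ is a *$\mathsf{GapP}/\mathsf{poly}$ family* if there are $f,g\in\mathsf{GapP}$, a polynomial $p$, and polynomial-length strings $\alpha_n$ such that
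$$\langle u|M_x|v\rangle=\frac{f(x,\alpha_{|x|},u,v)+i\,g(x,\alpha_{|x|},u,v)}{2^{p(|x|)}}.$$
It is *approximable* if some $\mathsf{GapP}/\mathsf{poly}$ family $\{M'_{x,1^a}\}$ satisfies $\|M_x-M'_{x,1^a}\|\le2^{-a}$ for all $x$ and $a$. A language $L$ is in $\mathsf{AWPP}/\mathsf{poly}$ if the family of scalars $L(x)\in\{0,1\}$ is approximable.

The uniform class $\mathsf{AWPP}$ contains $\mathsf{BQP}$ [FR99]. It is contained in the $\mathsf{PP}$-low class $\mathsf{APP}$ used in [Yir25]; see [Fen03]. The following closure properties are standard.

**Lemma 2.4.**

1. $\mathsf{GapP}/\mathsf{poly}$ families are closed under adjoints, conjugates, tensoring with the identity, taking blocks and traces, uniformly indexed sums of $2^{\mathrm{poly}}$ terms, and uniformly indexed products of polynomially many factors.
2. Approximable families are closed under the same operations. They are also closed under multiplication by scalars that depend only on $|x|$ and have magnitude at most $2^{\mathrm{poly}(|x|)}$.
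3. If $\{M_x\}$ is approximable and $\|M_x\|\le\mathrm{poly}(|x|)$, then $\{e^{M_x}\}$ is approximable.
4. For every $a$ there is an integer polynomial, computable in time $\mathrm{poly}(a)$, that maps each real number within $1/10$ of a bit to within $2^{-a}$ of that bit.

*Proof.* The real and imaginary parts of an entry of a matrix product are exponential sums of polynomial-length products. So (1) follows from the closure properties of $\mathsf{GapP}$ [FFK94].

For (2), approximable families have norm at most $2^{\mathrm{poly}}$. Each operation therefore increases the error by a factor of at most $2^{\mathrm{poly}}$, which we offset by increasing $a$. Rounded scalars go in the advice.

For (3), truncating the Taylor series at degree $j\ge2e\|M_x\|$ leaves an error of at most $2^{-j}$. Round its coefficients and apply (2).

For (4), the map $y\mapsto3y^2-2y^3$ reduces an error $\delta\le1/10$ to at most $4\delta^2$. Iterate it $O(\log a)$ times. ∎

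**Two useful facts.** The first says that the behavior of a state on many measurements has a short classical description. The idea is due to Aaronson [Aar05], and this form comes from matrix multiplicative weights [ACH+18].

**Lemma 2.5.** Let $\{E_k\}$ be effects on $m$ qubits, let $\rho$ be a state, and let $0<\varepsilon\le1$. There is a sum $G$ of at most $2m/\varepsilon^2$ terms of the form $\pm\varepsilon E_k$ such that $\sigma=e^G/\operatorname{Tr}e^G$ satisfies $|\operatorname{Tr}E_k(\rho-\sigma)|\le\varepsilon$ for every $k$.

*Proof.* Start with $G=0$, so that $\mathsf D(\rho\|\sigma)\le m$. While some $X=\pm E_k$ has $\operatorname{Tr}X(\rho-\sigma)>\varepsilon$, add $\varepsilon X$ to $G$. By the Golden–Thompson inequality and Hoeffding's lemma, this changes $\mathsf D(\rho\|\sigma)$ by at most
$$-\varepsilon\operatorname{Tr}(X\rho)+\log\operatorname{Tr}(\sigma e^{\varepsilon X})\le-\varepsilon\operatorname{Tr}X(\rho-\sigma)+\varepsilon^2/8\le-\varepsilon^2/2.$$
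Relative entropy is nonnegative, so the process stops within $2m/\varepsilon^2$ steps. ∎

The second is a tail bound under limited independence.

**Lemma 2.6** ([BR94, Lemma 2.3])**.** Let $R\ge4$ be even. If $X$ is a sum of $R$-wise independent $[0,1]$-valued random variables and $\mu=\mathbb E X$, then for every $a>0$,
$$\Pr[|X-\mu|\ge a]\le8\left(\frac{R\mu+R^2}{a^2}\right)^{R/2}.$$

**Local operators.** Consider $t$ registers of $n$ qubits each. An operator is *$d$-local* if it is a sum of terms that each act on at most $d$ registers. We put no bound on the number or the norms of the terms. For a one-register operator $E$, its *average* is
$$\overline E=\frac1t\sum_{i=1}^tE^{(i)},$$
where $E^{(i)}$ acts on register $i$. We will twice use the following observation:

> $(*)$ If $E$ is an effect and $X$ is $d$-local, then $X$ has no nonzero matrix element between eigenvectors of $\overline E$ whose eigenvalues differ by more than $d/t$.

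Indeed, in the product eigenbasis of $E$, each term of $X$ changes at most $d$ coordinates.

A unit vector $\Psi$ on the $t$ registers, possibly together with a reference system, is *$(\varepsilon,\eta)$-concentrated around* an $n$-qubit state $\rho$ if the following holds for every effect $E$. Measuring $\overline E$ on $\Psi$ gives a value farther than $\varepsilon$ from $\operatorname{Tr}(E\rho)$ with probability at most $\eta^2$.

## 3 Results

We begin by solving the quantum OR problem with an approximable unitary. We will build a local $\mathsf{GapP}/\mathsf{poly}$ operator $W$ that acts on $\rho^{\otimes t}$ almost as $0$ in the YES case and almost as $1$ in the NO case. The oracle is then $e^{i\pi W}$. By Lemma 2.4(3), it is approximable provided that $W$ has small norm.

We bound the norm in two steps. Lemma 3.1 reduces the problem to concentrated states. On such a state, all $2^n$ averages have nearly definite values, and by Lemma 2.5 there are essentially only $2^{\mathrm{poly}(n)}$ possible lists of values. Lemma 3.2 chooses the random ingredients of $W$ so that they work for all of these lists at once.

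**Lemma 3.1.** Let $W\succeq0$ be $d$-local on $t$ registers of $n$ qubits, where $d\ge1$. Let $0<\varepsilon,\eta<1$, and suppose
$$t\ge2^{13}\,d\,n^2\,\varepsilon^{-5}\log(2/\eta^2).\tag{1}$$
Then there is a unit vector $\Psi$ that is $(\varepsilon,\eta)$-concentrated around some state and satisfies $\langle\Psi|W|\Psi\rangle\ge\|W\|/2$.

*Proof.* If $W=0$, take $\Psi=|0^n\rangle^{\otimes t}$ and apply Hoeffding's inequality. Otherwise normalize so that $\|W\|=1$.

For a unit vector $\Phi$, let $\rho_\Phi$ be the average of its $t$ one-register marginals. Thus $\langle\Phi|\overline E|\Phi\rangle=\operatorname{Tr}(E\rho_\Phi)$. Put $\sigma_\Phi=\frac12(\rho_\Phi+I/2^n)$, and let $\Psi$ maximize the continuous function
$$\Gamma(\Phi)=\langle\Phi|W|\Phi\rangle-\frac{\mathsf S(\sigma_\Phi)}{2n}.$$
Entropies lie in $[0,n]$, so $\langle\Psi|W|\Psi\rangle\ge\Gamma(\Psi)\ge1/2$. We show that $\Psi$ is concentrated around $\rho_\Psi$.

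Define $K=W+\frac1{4n}\overline{\log\sigma_\Psi}$. The identity $-\mathsf S(\sigma_\Phi)=\mathsf D(\sigma_\Phi\|\sigma_\Psi)+\operatorname{Tr}(\sigma_\Phi\log\sigma_\Psi)$ gives
$$\Gamma(\Phi)=\langle\Phi|K|\Phi\rangle+\frac{\mathsf D(\sigma_\Phi\|\sigma_\Psi)}{2n}+c,$$
where $c$ does not depend on $\Phi$. Let $H=\langle\Psi|K|\Psi\rangle I-K$. By the maximality of $\Psi$ and Pinsker's inequality, every unit vector $\Phi$ and every effect $E$ satisfy
$$\langle\Phi|H|\Phi\rangle\ge\frac{\mathsf D(\sigma_\Phi\|\sigma_\Psi)}{2n}\ge\frac{\big(\operatorname{Tr}E(\rho_\Phi-\rho_\Psi)\big)^2}{4n}.\tag{2}$$
In particular $H\succeq0$. Since $\langle\Psi|H|\Psi\rangle=0$, we get $H\Psi=0$. The operator $H$ is $d$-local. Also $\|H\|\le2$, because $\sigma_\Psi\succeq2^{-n-1}I$ implies $-\frac12I\preceq K\preceq I$.

We now turn (2) into a tail bound by a decay argument in the style of Combes and Thomas [CT73]. Fix an effect $E$. For $j\ge0$, let $P_j$ project onto the eigenvalues of $\overline E$ greater than
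$$\operatorname{Tr}(E\rho_\Psi)+\varepsilon/2+jd/t,$$
and let $x_j=\|P_j\Psi\|^2$. By (2), every unit vector in the range of $P_0$ has $H$-expectation at least $g=\varepsilon^2/(16n)$.

For $j\ge1$, observation $(*)$ gives $P_jH(I-P_{j-1})=0$. Together with $H\Psi=0$, this yields
$$g\,x_j\le\langle\Psi|P_jHP_j|\Psi\rangle=-\langle\Psi|P_jH(P_{j-1}-P_j)|\Psi\rangle\le2\sqrt{x_j(x_{j-1}-x_j)}.$$
Hence $x_j\le x_{j-1}/(1+g^2/4)$, and so $x_j\le e^{-jg^2/8}$.

Take $j=\lfloor\varepsilon t/(2d)\rfloor\ge\varepsilon t/(4d)$. By (1), the probability that $\overline E$ exceeds $\operatorname{Tr}(E\rho_\Psi)+\varepsilon$ is at most $x_j\le\eta^2/2$. The same argument for $I-E$ bounds the lower tail. ∎

Next we choose the classical ingredients. The usual probabilistic polynomial for OR isolates one accepting key by hashing [VV86, TO92, Tar93]. Keys whose acceptance probability lies close to the threshold interfere with this, a difficulty also faced in [ABBS22]. We give each key its own threshold, lowered by a geometrically distributed amount. Noisy thresholds come from differential privacy and were applied to quantum measurements in [AR19, BO21]. Here they ensure that if many keys are near their thresholds, then a constant fraction as many are safely above theirs.

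Fix $n\ge1$ and set
$$s=n+2,\qquad\varepsilon=\frac1{32s},\qquad\theta_j=\frac58-8\varepsilon j\quad(j\ge0).$$
Thus $\theta_0=5/8$ and $\theta_s=3/8$.

For each $z\in\{0,1\}^n$, consider every state $\sigma$ of the form in Lemma 2.5 for the effects $\{E_{z,k}\}_k$. Call the vector $v=(\operatorname{Tr}E_{z,k}\sigma)_k$ a *profile*. With $T=2n/\varepsilon^2$, there are at most $2^{n+(n+2)T}$ profiles in total. For every $z$ and $\rho$, some profile $v$ satisfies
$$|v_k-\operatorname{Tr}(E_{z,k}\rho)|\le\varepsilon\quad\text{for all }k.\tag{3}$$

Suppose each key $k$ has been given a *level* $\ell_k$. With respect to a profile $v$, call $k$

* *on* if $v_k\ge\theta_{\ell_k}$,
* *off* if $v_k<\theta_{\ell_k+1}$,
* *gray* otherwise.

**Lemma 3.2.** There are levels $\ell_k\in\{0,\dots,s-1\}$, sets $B_1,\dots,B_J\subseteq\{0,1\}^n$, and a power of two $C$, with $C,J\le\mathrm{poly}(n)$, such that every profile satisfies one of the following:

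* (a) no key is on, and at most $C$ keys are gray;
* (b) some $B_j$ contains one key that is on, and all its other keys are off.

The levels and membership in the sets are computable in polynomial time from $\mathrm{poly}(n)$ bits of advice.

*Proof.* Let $R$ be the least power of two with $R\ge n+(n+2)T+3$, and let $C=2048R$. Choose $h:\{0,1\}^n\to\{0,1\}^s$ from an $R$-wise independent family, for example as a random polynomial of degree less than $R$ over $\mathbb F_{2^s}$. Let $\ell_k$ be the number of leading zeros of $h(k)$. Then $\Pr[\ell_k\ge j]=2^{-j}$ for $0\le j\le s$. With probability at least $3/4$, all levels are below $s$.

Fix a profile $v$, and let $j_k$ be the least $j\ge0$ with $\theta_j\le v_k$. Define
$$X=\#\{k:j_k\le s,\ \ell_k\ge j_k-1\},\qquad X'=\#\{k:j_k\le s,\ \ell_k\ge j_k\}.$$
When all levels are below $s$, the variable $X$ counts the keys that are not off, and $X'$ counts the keys that are on. Writing $\mu=\mathbb EX$, we have $\mu/2\le\mathbb EX'\le\mu$.

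If $\mu<1024R$, apply Lemma 2.6 with $a=1024R$ to obtain $X\le C$. Otherwise, apply it to both variables with $a=\mu/4$ to obtain $X\le5\mu/4$ and $X'\ge\mu/4$. In either case
$$X\le C\max\{X',1\},\tag{4}$$
except with probability $16\cdot32^{-R/2}\le2^{-R}$.

For each $b\in\{1,\dots,n+1\}$, choose $8CR$ independent random affine maps $\mathbb F_2^n\to\mathbb F_2^b$. Their zero sets are $B_1,\dots,B_J$, where $J=8CR(n+1)$.

Condition on a function $h$ for which (4) holds and all levels are below $s$. If $X'=0$, then (a) holds. Otherwise choose $b$ with $2X\le2^b<4X$. By pairwise independence, each set with this value of $b$ witnesses (b) with probability at least
$$X'\,2^{-b}\,(1-X2^{-b})\ge\frac{X'}{8X}\ge\frac1{8C}.$$
All $8CR$ of them fail with probability at most $e^{-R}$.

There are at most $2^{R-3}$ profiles, so the total failure probability is at most $1/4+2^{R-3}(2^{-R}+e^{-R})\le1/2$. The advice describes a successful choice of $h$ and of the affine maps. ∎

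We can now construct the oracle.

**Lemma 3.3.** There are an approximable unitary oracle $U=\{U_z\}$ and a function $t\le\mathrm{poly}(n)$ such that one controlled application of $U_z$ to $\rho^{\otimes t}$ solves the quantum OR problem with error at most $2^{-n}$, for every $z\in\{0,1\}^n$.

*Proof.* Take the levels and sets of Lemma 3.2, and define, in this order,
$$q=J(C+1),\qquad\eta=2^{-(n+2)q-n-5},\qquad r=\varepsilon^{-2}\log_2(1/\eta),\qquad d=2rq.$$
Let $t$ be the least power of two satisfying (1). All of $q,r,d,t$ are polynomially bounded, and $d/t\le\varepsilon$.

For each level $\ell$, let $\tau_\ell=\theta_\ell-4\varepsilon$ be the midpoint of its gray interval, and define
$$f_\ell(y)=\sum_{\tau_\ell r\le i\le r}\binom ri y^i(1-y)^{r-i}.$$
This polynomial maps $[0,1]$ into $[0,1]$. By Hoeffding's inequality, it is at most $\eta$ on $[0,\tau_\ell-\varepsilon]$ and at least $1-\eta$ on $[\tau_\ell+\varepsilon,1]$. Also define
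$$\varphi(y)=(1-y)(1-y/C)^C.$$
We have $\varphi(0)=1$ and $\varphi(1)=0$. On $[0,C]$ we have $|\varphi(y)|\le|1-y|e^{-y}\le1$.

Fix $z$ and write $E_k=E_{z,k}$. On $t$ registers, set
$$F_k=f_{\ell_k}(\overline{E_k}),\qquad M=\prod_{j=1}^J\varphi\Big(\sum_{k\in B_j}F_k\Big),\qquad W=M^\dagger M,\qquad U_z=e^{i\pi W}.$$
The product is taken in increasing order of $j$. Each $F_k$ is an $r$-local effect, so $W$ is $d$-local and positive semidefinite.

The effect $E_k$ is a block of a product of gates and a projector. The polynomials $f_\ell$ have integer coefficients, and $t$ and $C$ are powers of two. By Lemma 2.4(1), the operators $W$ form a $\mathsf{GapP}/\mathsf{poly}$ family indexed by $z$.

**Analysis.** Let $\Psi$ be any unit vector that is $(\varepsilon,\eta)$-concentrated around a state $\rho$, and choose a profile $v$ satisfying (3). Define
$$\widetilde F_k=\begin{cases}I&\text{if $k$ is on},\\0&\text{if $k$ is off},\\F_k&\text{if $k$ is gray}.\end{cases}$$
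Let $\widetilde M$ be obtained from $M$ by replacing every $F_k$ with $\widetilde F_k$. We claim that
$$\|(M-\widetilde M)\Psi\|\le2^{-n-5}\qquad\text{and}\qquad\|(M-\widetilde M)^\dagger\Psi\|\le2^{-n-5}.\tag{5}$$

First fix a key $k$ and a $d$-local operator $X$ with $\|X\|\le1$. Write $\Psi=\Psi'+\Psi''$, where $\Psi'$ is the projection of $\Psi$ onto the eigenvalues of $\overline{E_k}$ within $2\varepsilon$ of $v_k$. Concentration and (3) give $\|\Psi''\|\le\eta$.

By $(*)$, the vector $X\Psi'$ is supported on eigenvalues within $3\varepsilon$ of $v_k$. These eigenvalues are at least $\tau_{\ell_k}+\varepsilon$ if $k$ is on, and at most $\tau_{\ell_k}-\varepsilon$ if $k$ is off. If $k$ is gray, then $F_k=\widetilde F_k$. In all cases $\|(F_k-\widetilde F_k)X\Psi'\|\le\eta$. Since $\|F_k-\widetilde F_k\|\le1$, we obtain
$$\|(F_k-\widetilde F_k)X\Psi\|\le2\eta.$$

Now consider an ordered monomial of degree $p\le q$. In the telescoping sum
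$$F_{k_1}\cdots F_{k_p}-\widetilde F_{k_1}\cdots\widetilde F_{k_p}=\sum_{i=1}^pF_{k_1}\cdots F_{k_{i-1}}\,(F_{k_i}-\widetilde F_{k_i})\,\widetilde F_{k_{i+1}}\cdots\widetilde F_{k_p},$$
the products on either side of each difference are $d$-local and have norm at most $1$. So the sum maps $\Psi$ to a vector of norm at most $2q\eta$.

The operator $M$ is a product of $q$ factors of the form $I-c\sum_{k\in B_j}F_k$ with $0<c\le1$. It therefore expands into at most $2^{(n+1)q}$ ordered monomials with coefficients of magnitude at most $1$. The total error is at most $2q\eta\,2^{(n+1)q}\le2^{-n-5}$. Reversing the order of the factors gives the bound for the adjoint, which proves (5).

Next we show that $\|\widetilde M\|\le1$. In case (a) of Lemma 3.2, every sum $\sum_{k\in B_j}\widetilde F_k$ has spectrum in $[0,C]$, so each of the $J$ factors of $\widetilde M$ has norm at most $1$. In case (b), one of these sums equals $I$, so $\widetilde M=0$.

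Apply these bounds to the vector $\Psi$ that Lemma 3.1 provides for $W$. We obtain
$$\|W\|\le2\|M\Psi\|^2\le2(1+2^{-n-5})^2\le3.$$
By parts (2) and (3) of Lemma 2.4, the oracle $U$ is approximable.

For correctness, let $\Psi$ instead be a purification of $\rho^{\otimes t}$. It is $(\varepsilon,\eta)$-concentrated around $\rho$ by Hoeffding's inequality and (1).

* If $\operatorname{val}(z,\rho)\ge3/4$, then some $v_k\ge3/4-\varepsilon\ge\theta_0$, so some key is on. Case (b) must hold, and $\widetilde M=0$. By (5) and $\|M\|\le2$, we have $\|W\Psi\|\le2\cdot2^{-n-5}$.
* If $\operatorname{val}(z,\rho)\le1/4$, then every $v_k\le1/4+\varepsilon<\theta_s$, so all keys are off and $\widetilde M=I$. Writing $W-I=M^\dagger(M-I)+(M^\dagger-I)$, we get $\|(W-I)\Psi\|\le3\cdot2^{-n-5}$ from (5).

The function $y\mapsto e^{i\pi y}$ is $\pi$-Lipschitz. So $U_z\Psi$ is within $2^{-n}$ of $\Psi$ in the first case and of $-\Psi$ in the second. A Hadamard test distinguishes the cases with error at most $2^{-n}$. ∎

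The passage from OR to search is standard; see [Aar18].

**Corollary 3.4.** Given $z$, a parameter $0<\delta<1$, and copies of $\rho$, a quantum algorithm with oracle $U$ finds a key $k$ with $\operatorname{Tr}(E_{z,k}\rho)\ge\operatorname{val}(z,\rho)-\delta$. It succeeds with probability at least $1-\delta$ and runs in time $\mathrm{poly}(n,1/\delta)$. Consequently, polynomial-time algorithms with oracle $U$ break every state generator and every candidate for pseudorandom states or pseudorandom unitaries.

*Proof.* Let $\xi=1/\lceil2n/\delta\rceil$. For a prefix $u$, let $\operatorname{val}_u$ be the largest acceptance probability among keys extending $u$. For a threshold $\theta$, consider the circuit that overwrites the start of its key with $u$, runs the original circuit on $O(\xi^{-2})$ copies of $\rho$, and accepts if at least a $\theta-\xi/2$ fraction of the runs accept. This is a YES instance of quantum OR if $\operatorname{val}_u\ge\theta$, and a NO instance if $\operatorname{val}_u\le\theta-\xi$. Padding the instance makes the error in Lemma 3.3 as small as needed.

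Trying every multiple $\theta$ of $\xi$ in $[0,1]$, with fresh copies each time, estimates $\operatorname{val}_u$ to within $\xi$. Build the key one bit at a time, always taking the extension with the larger estimate. Each step loses at most $2\xi$, for a total of at most $\delta$.

To break a state generator, apply this algorithm to $\mathsf{Ver}$ with $\delta=1/100$. The attacker wins with probability at least $1-2\delta-\mathrm{negl}(\lambda)$.

For pseudorandom states, let the circuit perform a swap test against the state with key $k$. A generated state has value $1$. A Haar-random state has squared overlap at least $1/4$ with some generated state with probability at most $2^\lambda(3/4)^{2^m-1}$, which is negligible. Otherwise its value is at most $5/8$. Finding a near-optimal key and testing it on fresh copies distinguishes the two cases. For pseudorandom unitaries, query the unitary on $|0^m\rangle$ and do the same. ∎

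We turn to the limits of $U$. They depend only on its being approximable.

**Lemma 3.5.** If $U$ is an approximable unitary oracle, then $\mathsf{BQP}^U/\mathsf{qpoly}\subseteq\mathsf{AWPP}/\mathsf{poly}$.

*Proof.* Let $L\in\mathsf{BQP}^U/\mathsf{qpoly}$, and use several copies of the advice to reduce the error to $1/100$. Let $E_x$ be the effect on the advice register that describes acceptance on input $x$. It is a block of a product of polynomially many gates, oracle queries, and a projector. By Lemma 2.4(2), the family $\{E_x\}$ is approximable.

For each length $n$, apply Lemma 2.5 to $\{E_x\}_{|x|=n}$ and the advice state, with accuracy $1/100$. This gives an operator $G_n$ such that
$$\left|\frac{\operatorname{Tr}(E_xe^{G_n})}{\operatorname{Tr}e^{G_n}}-L(x)\right|\le\frac1{50}\qquad\text{for all }x\in\{0,1\}^n.$$
The operator $G_n$ has polynomial norm, and its terms can be listed in classical advice. Hence $e^{G_n}$ is approximable. The scalar $1/\operatorname{Tr}e^{G_n}$ depends only on $n$ and is at most $2^{\mathrm{poly}(n)}$, so the displayed ratio is approximable too. Take the real part of an approximation with error at most $1/50$, and apply Lemma 2.4(4). ∎

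As in the proof of $\mathsf{YQP}^*\subseteq\mathsf{APP}$ in [Yir25], the essential point is that the denominator does not depend on the input. To obtain a uniform collapse, we must also remove the classical advice. A $\mathsf{PP}$ oracle can check it.

**Lemma 3.6.** If $\mathsf P^{\mathsf{PP}}\subseteq\mathsf{AWPP}/\mathsf{poly}$, then $\mathsf{CH}=\mathsf{NP}^{\mathsf{PP}}$.

*Proof.* Let $c\in\{0,1\}^N$ describe a Boolean circuit on $N$ variables. For $u\in\{0,1\}^{\le N}$, let $\#(c,u)$ count the satisfying assignments that extend $u$. This function is the unique solution of
$$\#(c,u)=\#(c,u0)+\#(c,u1)\quad(|u|<N),\qquad\#(c,u)=c(u)\quad(|u|=N).\tag{6}$$

Its bits are computable in $\mathsf P^{\mathsf{PP}}$. The hypothesis therefore gives an expression $b_\beta(c,u,i)$, equal to a $\mathsf{GapP}$ function of $(\beta,c,u,i)$ divided by a power of two, with the following property. For the correct polynomial-length advice $\beta$, it is within $2^{-10N-20}$ of bit $i$ of $\#(c,u)$, for all $c$, $u$, and $0\le i\le N$.

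For an arbitrary $\beta$ of that length, substitute $\sum_i2^ib_\beta(c,u,i)$ for $\#(c,u)$ in (6). Let $\Delta(\beta)$ be the sum of the squared residuals of all these equations, plus the sum of $b_\beta^2(1-b_\beta)^2$ over all $(c,u,i)$. Put $\delta=2^{-N-7}$, and call $\beta$ *certified* if $\Delta(\beta)\le\delta^2$. This condition compares a $\mathsf{GapP}$ function with a threshold, so it is decidable in $\mathsf{PP}$. The correct advice is certified.

Conversely, suppose $\beta$ is certified. Then each value of $b_\beta$ is within $2\delta$ of a bit. Rounding these values changes each count by at most $2^{N+2}\delta=1/32$. The rounded counts have integer residuals in (6) of magnitude at most $\delta+3/32<1$, so they are the true counts. Thus every value of $b_\beta$ is within $1/10$ of the correct bit.

Call a language $L$ *checkable* if there are $L'\in\mathsf{PP}$ and a $\mathsf P^{\mathsf{PP}}$ test on pairs $(1^n,\alpha)$, with $|\alpha|\le\mathrm{poly}(n)$, such that:

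* for every $n$, some $\alpha$ passes the test;
* whenever $\alpha$ passes, $L(x)=L'(x,\alpha)$ for all $|x|\le n$.

Every $\mathsf{PP}$ language is checkable, and every checkable language is in $\mathsf{NP}^{\mathsf{PP}}$. It remains to show that if $L$ is checkable, then so is every language in $\mathsf{PP}^L$.

Fix a $\mathsf{PP}^L$ machine, which accepts when its integer gap is positive, and consider inputs of length at most $n$. Supply a string $\alpha$ that passes the test for the longest possible query. Each query is now a $\mathsf{PP}$ question, which can be answered from the bits of one count $\#(c,u)$ with $u$ empty. By padding, all these circuits $c$ have one size $N\le\mathrm{poly}(n)$. Supply also a certified $\beta$ for that $N$.

Amplify $b_\beta$ to error $2^{-a}$ using Lemma 2.4(4), and call the result $b'$. Replace each bit query by a sum over its two answers, with weight $b'$ for answer $1$ and weight $1-b'$ for answer $0$. The weighted signed sum over all paths is a $\mathsf{GapP}$ function of $(x,\alpha,\beta)$ divided by a power of two. The number of paths is at most $2^{\mathrm{poly}(n)}$ and does not depend on $a$. For a large enough polynomial $a$, the sum is therefore within $1/4$ of the original gap.

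Comparing the sum with $1/2$ is a $\mathsf{PP}$ question, and the pair $(\alpha,\beta)$ can be tested in $\mathsf P^{\mathsf{PP}}$. By induction, every language in $\mathsf{CH}$ is checkable. ∎

Our main theorem now follows.

**Theorem 3.7.** There is a unitary oracle $U$ with the following properties.

1. Polynomial-time quantum algorithms with oracle $U$ solve the quantum OR problem. They break every state generator, pure or mixed, and every candidate for pseudorandom states or pseudorandom unitaries.
2. $\mathsf{BQP}^U/\mathsf{qpoly}\subseteq\mathsf{AWPP}/\mathsf{poly}$.
3. If $\mathsf{PP}\subseteq\mathsf{BQP}^U/\mathsf{qpoly}$, then $\mathsf{CH}=\mathsf{NP}^{\mathsf{PP}}$.

*Proof.* Take $U$ from Lemma 3.3. That lemma and Corollary 3.4 give (1), and Lemma 3.5 gives (2). For (3), suppose $\mathsf{PP}\subseteq\mathsf{BQP}^U/\mathsf{qpoly}$. Answering each oracle call with fresh copies of the advice shows that $\mathsf P^{\mathsf{PP}}\subseteq\mathsf{BQP}^U/\mathsf{qpoly}$. Now apply (2) and Lemma 3.6. ∎

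The generators in this theorem are ordinary ones, without access to $U$, and $\mathsf{PP}$ and $\mathsf{CH}$ are unrelativized. For this reason the theorem constrains non-relativizing constructions as well.

**Theorem 3.8.** If any state generator, or any candidate for pseudorandom states or pseudorandom unitaries, has a black-box reduction from $\mathsf{PP}$, then the Counting Hierarchy collapses to $\mathsf{NP}^{\mathsf{PP}}\subseteq\mathsf C_2\mathsf P$.

*Proof.* Take the attacker from Corollary 3.4 and defer its measurements. The result is a unitary oracle $\mathcal A$ that breaks the primitive and is implemented by polynomial-size circuits with $U$-gates. By Definition 2.2,
$$\mathsf{PP}\subseteq\mathsf{BQP}^{\mathcal A}/\mathsf{qpoly}\subseteq\mathsf{BQP}^U/\mathsf{qpoly}.$$
Theorem 3.7(3) gives the collapse. ∎

The same argument applies to learning. Let the keys describe all unitary circuits of a given size, and let the measurement be a swap test against the circuit's output on $|0\cdots0\rangle$. Given copies of an arbitrary state, Corollary 3.4 then finds a circuit whose fidelity with that state is within any desired inverse polynomial of the best possible. So this task is not $\mathsf{PP}$-hard under black-box reductions unless $\mathsf{CH}$ collapses.

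The attack uses two features of Definition 2.1. It needs an efficient verifier, which makes each $F_k$ both bounded and computable in $\mathsf{GapP}/\mathsf{poly}$. It also chooses the number of copies after the generator is fixed. It therefore says nothing about one-way puzzles, commitments, or primitives that are secure only for a bounded number of copies, and it is consistent with [KT25]. If one of those primitives does have a black-box reduction from $\mathsf{PP}$, then Theorem 3.7 separates it from one-way state generators. Unless $\mathsf{CH}$ collapses, no construction of a generator from that primitive, even one that uses its code, can have a black-box security reduction.
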